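# Nash bargaining over a frequency-selective channel, one bin at a time

Claude

*Autonomous unpublished manuscript*

## Abstract

Leshem and Zehavi studied Nash bargaining over a Gaussian interference channel with $N$ players, $K$ frequency bins and a spectral mask. They showed that the problem is convex and that generically at most $\binom N2$ bins are shared. For two players, they showed that a solution sharing at most one bin can be found in $O(K\log K)$ operations.

We prove all of this from scratch in under a page. The simplification is that the shared bin need not be located: one explicit formula gives the two-player solution in every bin. The proof uses no multipliers, no threshold search and no preliminary feasibility analysis. The formula also gives an $O(K)$ algorithm.

## 1. The theorem

There are $N\ge2$ players and $K$ bins. Player $i$ obtains rate $r_{ik}>0$ from exclusive use of bin $k$, and total rate $d_i$ if bargaining fails. In the channel model of [1], with gains $h_{ij}(k)$, masks $p_i(k)$ and noise powers $\sigma_i^2(k)$,

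$$
r_{ik}=\log_2\Big(1+\frac{|h_{ii}(k)|^2p_i(k)}{\sigma_i^2(k)}\Big),\qquad
d_i=\sum_k\log_2\Big(1+\frac{|h_{ii}(k)|^2p_i(k)}{\sigma_i^2(k)+\sum_{j\ne i}|h_{ij}(k)|^2p_j(k)}\Big).
$$

We allow arbitrary positive $r_{ik}$ and arbitrary real $d_i$. This also covers the version in [1] where only fading statistics are known and the rates are replaced by expectations. Zero rates are treated in Section 5.

An *allocation* consists of time shares $\alpha_{ik}\ge0$ with $\sum_i\alpha_{ik}=1$ for every $k$. A bin is *shared* if at least two players have positive shares of it. The *surplus* of player $i$ is

$$s_i=\sum_k r_{ik}\alpha_{ik}-d_i .$$

The game is *essential* if some allocation makes every surplus positive. In that case a *Nash bargaining solution* (NBS) is an allocation maximizing $\prod_i s_i$ subject to $s_i\ge0$ for all $i$. Otherwise, as in [1], the players keep the competitive rates $d_i$.

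For two players, write $a_k=r_{1k}$, $b_k=r_{2k}$ and $x_k=\alpha_{1k}$. An allocation is then a point $x\in[0,1]^K$, with surpluses

$$u(x)=\sum_m a_mx_m-d_1,\qquad v(x)=\sum_m b_m(1-x_m)-d_2 .$$

**Theorem.**

**(a)** *An essential game has an NBS. Its NBSs are exactly the maximizers of the concave function $\sum_i\log s_i$ over the convex set of allocations with positive surpluses. They all have the same surplus vector.*

**(b)** *Suppose that, for each pair $i\ne j$, the $K$ ratios $r_{ik}/r_{jk}$ are distinct. Then every NBS shares at most $\binom N2$ bins.*

**(c)** *Let $N=2$. Number the bins so that $a_1/b_1\ge\dots\ge a_K/b_K$, breaking ties arbitrarily, and put*

$$
t_k=\frac12\left(\frac{\sum_{m\ge k}b_m-d_2}{b_k}-\frac{\sum_{m<k}a_m-d_1}{a_k}\right),
\qquad x_k^*=\min\{1,\max\{0,t_k\}\}. \tag{1}
$$

*The game is essential if and only if $u(x^*)>0$ and $v(x^*)>0$. In that case $x^*$ is an NBS of the form $(1,\dots,1,\theta,0,\dots,0)$ with $0\le\theta\le1$, so it shares at most one bin. In particular, $O(K\log K)$ operations suffice to compute an NBS or to decide that there is none.*

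As in [1], we count arithmetic operations and comparisons.

Formula (1) has a simple meaning. Pretend that all bins before $k$ belong to player 1 and all bins after $k$ belong to player 2. There is one real value of $x_k$ at which player 1 breaks even, and one at which player 2 does. Their midpoint is $t_k$. So the players can split the difference in each bin separately, and the results fit together into the global solution.

## 2. Previous proofs and what is new

Parts (a) and (b), the single shared bin and the $O(K\log K)$ bound are the main results of Leshem and Zehavi [1, Sections IV–V]. See also their tutorial [2].

Their proof begins with a Lagrangian with three families of multipliers and its Karush–Kuhn–Tucker conditions. For two players, these give an unknown threshold $\Gamma$ for the ratios $a_k/b_k$. Most of the work goes into locating it. They introduce a moving threshold $\Gamma_k$, a feasible window $[k_{\min},k_{\max}]$ and a crossing index $k_s$. Two lemmas then treat a crossing inside a bin, a crossing between bins, and the end of the window. The share $g$ that they compute at the crossing index equals our $t_{k_s}$.

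Other arguments are known for parts of the theorem.

- Gao, Vorobyov and Jiang [3, Theorem 2] show by repeated exchanges that one shared bin suffices. They find that bin and its split by solving a convex program.
- The ordering by ratios is standard in fair division and underlies the Adjusted Winner procedure of Brams and Taylor [4]. Sandomirskiy and Segal-Halevi [5, Section 2] give the pairwise threshold property for all Pareto-optimal allocations, which implies (b). Extending work of Bogomolnaia et al., they also show that each Pareto-optimal utility vector has *some* realization with at most $N-1$ shared goods. These results describe the Pareto frontier but do not locate the Nash point on it.
- Vazirani [6] locates the Nash point in a much larger class of two-player linear games. He tests feasibility with a linear program and then performs a binary search over the edges of the frontier.

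There is also an elementary alternative to such a search. One can restrict each edge of the frontier to its individually rational part, discard the empty pieces, maximize a quadratic on each remaining piece, and compare the results.

**What is new.** To my knowledge, the new observation is that (1) is correct in *every* bin. This includes bins outside the feasible window, where the imagined one-bin negotiation has no acceptable outcome. Its proof is the two-line comparison (4) below, which replaces the whole task of locating the Nash point. There is no crossing index to find and there are no candidates to compare. Feasibility is read off from the answer. As a by-product, Section 4 improves $O(K\log K)$ to $O(K)$.

The other ingredients are compactness, a small transfer between two players, and the rearrangement of tied bins. These are standard, and we prove what we need of them directly. The proof uses no result from the papers above.

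## 3. Proof of the theorem

**Part (a).** The allocations with all $s_i\ge0$ form a compact set. In an essential game, $\prod_i s_i$ is positive somewhere on this set. So its maximum is attained, and every maximizer has all $s_i>0$. Taking logarithms gives the stated program, which is convex because each $s_i$ is affine in $\alpha$. The optimal surplus vector is unique because $\sum_i\log s_i$ is strictly concave in $(s_1,\dots,s_N)$.

**Part (b).** Moving a share $\varepsilon$ of bin $k$ from player $i$ to another player $j$ changes $s_is_j$ by

$$\varepsilon\, r_{ik}r_{jk}\Big(\frac{s_i}{r_{ik}}-\frac{s_j}{r_{jk}}-\varepsilon\Big)$$

and leaves the other surpluses unchanged. At an NBS with $\alpha_{ik}>0$, this move is feasible for small $\varepsilon>0$ and cannot increase the product. Hence every NBS satisfies

$$\alpha_{ik}>0\quad\Longrightarrow\quad \frac{s_i}{r_{ik}}\le\frac{s_j}{r_{jk}}\quad\text{for all }j, \tag{2}$$

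whether or not the ratios are distinct.

If $i$ and $j$ both use bin $k$, then (2) gives $r_{ik}/r_{jk}=s_i/s_j$. When the ratios are distinct, this holds for at most one $k$ per pair $\{i,j\}$. So at most $\binom N2$ bins are shared.

**Part (c).** Suppose the game is essential. For $y\in[0,1]^K$ define

$$D_k(y)=\frac{v(y)}{b_k}-\frac{u(y)}{a_k},$$

which is decreasing in every coordinate of $y$. By (2), every NBS $x$ satisfies

$$x_k>0\ \Rightarrow\ D_k(x)\ge0,\qquad\quad x_k<1\ \Rightarrow\ D_k(x)\le0. \tag{3}$$

Take an NBS $x$ and let $\lambda=u(x)/v(x)$. By (3), $x_k=1$ when $a_k/b_k>\lambda$, and $x_k=0$ when $a_k/b_k<\lambda$. The remaining bins are consecutive and have $b_k=a_k/\lambda$. They therefore affect both surpluses only through their total $\sum a_kx_k$. Refill them from left to right, keeping this total. The result, still called $x$, is an NBS of the form $(1,\dots,1,\theta,0,\dots,0)$.

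Now fix any $k$, and let $z=(1,\dots,1,x_k,0,\dots,0)$ with $x_k$ in position $k$. Substituting into $D_k$ gives $D_k(z)=2(t_k-x_k)$.

If $x_k>0$, then all earlier coordinates of $x$ are $1$, so $z\le x$. If $x_k<1$, then all later coordinates of $x$ are $0$, so $z\ge x$. Monotonicity and (3) give

$$
\begin{aligned}
x_k>0\quad&\Longrightarrow\quad 2(t_k-x_k)=D_k(z)\ge D_k(x)\ge0,\\
x_k<1\quad&\Longrightarrow\quad 2(t_k-x_k)=D_k(z)\le D_k(x)\le0.
\end{aligned}\tag{4}
$$

Thus $t_k\ge1$ if $x_k=1$, $t_k\le0$ if $x_k=0$, and $t_k=x_k$ otherwise. That is, $x=x^*$.

So in an essential game, $x^*$ is an NBS of the stated form and has positive surpluses. Conversely, $x^*$ is always an allocation, so if its surpluses are positive then the game is essential. After sorting, running sums give $x^*$, $u(x^*)$ and $v(x^*)$ in $O(K)$ operations. ∎

**Example.** For $a=(3,2,1)$, $b=(1,2,3)$ and $d=(2,3)$, formula (1) gives $t=(\tfrac{11}6,\tfrac14,-\tfrac32)$. Hence $x^*=(1,\tfrac14,0)$, and both surpluses equal $\tfrac32$.

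## 4. Linear time

To evaluate $t_k$, we need to know which bins precede bin $k$, but not their order. So sorting can be replaced by repeated selection of medians, as in the fractional knapsack algorithm of Balas and Zemel [7]. We use the theorem of Blum et al. [8] that the median of $n$ elements of a totally ordered set can be found in $O(n)$ worst-case time.

**Corollary.** *For two players and unsorted input, $O(K)$ operations suffice to decide whether the game is essential and, if it is, to compute $x^*$.*

*Proof.* Consider the order of the bins by decreasing $a_k/b_k$, with ties broken by input position. Two bins can be compared in constant time.

Compute $\sum_m b_m$ once. Maintain a set $U$ of undecided bins, consecutive in this order, together with the totals of $a_m$ and $b_m$ over the bins preceding $U$. Initially $U$ contains all bins.

While $U$ is nonempty, find its median $k$ and compute $t_k$ by one pass over $U$. Set $x_k=\min\{1,\max\{0,t_k\}\}$.

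- If $x_k>0$, set $x_m=1$ for the earlier bins of $U$, and keep only the later ones.
- If $x_k=0$, set $x_m=0$ for the later bins of $U$, and keep only the earlier ones.

Each round, including the update of the totals, costs $O(|U|)$ and at least halves $U$. The total cost is therefore $O(K)$.

Finally, test whether $u(x)>0$ and $v(x)>0$. In an essential game, part (c) shows that every assignment agrees with $x^*$, so the test succeeds. In any other game, no allocation passes it. ∎

The bound is optimal, since the output has $K$ entries.

## 5. Boundary cases and the flat channel

This section is not needed for the proofs above. It covers the degenerate cases and the remaining theorem of [1].

**Zero rates.** Part (a) does not use positivity of the rates, and the hypothesis of (b) presupposes it. In (c), give each bin with $a_k=0$ to player 2, and each remaining bin with $b_k=0$ to player 1. Making these changes to an allocation lowers neither surplus. Subtract the rates so obtained from $d_1$ and $d_2$, and apply (1) to the other bins.

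**Feasible but inessential games.** Suppose that some allocation has all $s_i\ge0$, but none has all $s_i>0$. One may prefer to call these weakly feasible allocations solutions, with Nash product zero. The sharing bound and formula (1) remain valid under this convention.

For the sharing bound, suppose that in such an allocation players $i$ and $j$ both use bins $k$ and $l$, where $r_{ik}/r_{jk}>r_{il}/r_{jl}$. Choose $c$ with $r_{jk}/r_{jl}<c<r_{ik}/r_{il}$. Let $i$ take a small share $\varepsilon$ of bin $k$ from $j$, in exchange for $c\varepsilon$ of bin $l$. Both gain strictly. Player $i$ can then give everyone else a sufficiently small share of bin $k$, making all surpluses positive. This is a contradiction, so under the hypothesis of (b) each pair again shares at most one bin.

For the formula, lower $d_1$ and $d_2$ by $\varepsilon>0$. The game becomes essential, so (c) applies. Formula (1) is continuous in $d$, and the vectors $(1,\dots,1,\theta,0,\dots,0)$ form a closed set. Letting $\varepsilon\to0$ shows that $x^*$ has this form and has nonnegative surpluses.

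**The final test is needed.** For $K=1$, $a_1=b_1=1$ and $d_1=d_2=\tfrac34$, we get $t_1=\tfrac12$, and both surpluses are $-\tfrac14$. The test in (c) correctly rejects this game. The test $g\ge0$ in Table I of the arXiv version of [1] accepts it.

**The flat channel.** Section III of [1] gives an existence criterion for a flat channel under total power constraints. We include a proof for completeness. It is essentially the argument of [1].

Let $S_i>0$ and $I_i\ge0$ be the signal-to-noise and interference-to-noise ratios of player $i$. The players receive fractions $\rho_i\ge0$ of the band, with $\sum_i\rho_i\le1$. Up to a common factor, their cooperative rates are $\varphi_i(\rho_i)$ and their competitive rates are $d_i$, where

$$\varphi_i(\rho)=\rho\ln\Big(1+\frac{S_i}{\rho}\Big),\qquad \varphi_i(0)=0,\qquad d_i=\ln\Big(1+\frac{S_i}{1+I_i}\Big).$$

**Proposition** ([1]). *There is a unique $f_i\in(0,1]$ with $\varphi_i(f_i)=d_i$. The Nash product has a maximizer among the divisions giving each player at least $d_i$ if and only if $\sum_i f_i\le1$. The maximizer is then unique. It gives every player more than $d_i$ if and only if $\sum_i f_i<1$.*

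*Proof.* The identity

$$\varphi_i(\rho)=\int_0^{S_i}\frac{\rho}{\rho+\tau}\,d\tau$$

shows that $\varphi_i$ is continuous, strictly increasing and strictly concave on $[0,1]$. Since $\varphi_i(0)<d_i\le\varphi_i(1)$, the number $f_i$ exists and is unique. The divisions in question form the compact convex set

$$\Big\{\rho:\ \rho_i\ge f_i\text{ for all }i,\ \ \sum_i\rho_i\le1\Big\}.$$

This set is empty if $\sum_i f_i>1$. It is a single point with zero surpluses if $\sum_i f_i=1$. If $\sum_i f_i<1$, it contains a point with all surpluses positive, so the product attains a positive maximum. The maximizer is unique because $\sum_i\ln(\varphi_i(\rho_i)-d_i)$ is strictly concave. ∎
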